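\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator*{\EE}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\begin{document}

\title{Weak mixing along consecutive primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multiple ergodic averages whose iterates involve both the index $n$ and the consecutive primes $p_n,\dots,p_{n+k}$. We prove that in a weakly mixing system the averages along sequences $P(n)+Q(p_n,\dots,p_{n+k})$, with $P,Q$ integer polynomials, converge in $L^2$ to the product of the integrals whenever the sequences and their pairwise differences are non-constant. For two arbitrary commuting transformations, we reduce convergence along $(n,p_n)$ to the case of rotations, and settle that case under the Hardy--Littlewood conjecture.
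\end{abstract}

\maketitle

\section{Introduction}

A basic problem in ergodic theory is to decide for which integer sequences $a_1,\dots,a_r$ the averages
\begin{equation}\label{eq:avg}
\frac1N\sum_{n=1}^N T^{a_1(n)}f_1\cdots T^{a_r(n)}f_r
\end{equation}
converge to the product of the integrals. Here $T$ is an invertible transformation preserving a probability measure $\mu$, and $f_i\in L^\infty(\mu)$. Furstenberg \cite{Fu} proved this for $a_i(n)=in$ when $T$ is weakly mixing, and Bergelson extended the result to polynomials. Let us call a finite family of sequences, or of polynomials, \emph{separated} if the difference of any two of its members is non-constant, and \emph{admissible} if in addition each member is non-constant.

\begin{theorem}[Bergelson \cite{Be}]\label{thm:PET}
If $T$ is weakly mixing and $a_1,\dots,a_r$ is an admissible family of integer polynomials, then the averages \eqref{eq:avg} converge in $L^2$ to $\prod_i\int f_i\,d\mu$.
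\end{theorem}

The same conclusion is known for many sequences coming from smooth functions, by work of Bergelson and H{\aa}land Knutson \cite{BH} and of Tsinas \cite{Ts}. In another direction, one may replace $n$ by the $n$-th prime $p_n$.

\begin{theorem}[Wooley, Ziegler \cite{WZ}; Frantzikinakis, Host, Kra \cite{FHK}]\label{thm:WZ}
If $a_i(n)=Q_i(p_n)$ with $Q_i\in\ZZ[y]$, then the averages \eqref{eq:avg} converge in $L^2$.
\end{theorem}

The proof in \cite{FHK} compares averages over the primes with averages over the integers. Together with Theorem \ref{thm:PET}, it identifies the limit as the product of the integrals when $T$ is weakly mixing and the family is admissible. Fractional powers and other smooth functions of $p_n$ were treated by Frantzikinakis \cite{Fr} and by Koutsogiannis and Tsinas \cite{KoTs}.

In these results on primes, every iterate is an explicit function of a single prime, so that \eqref{eq:avg} becomes an average weighted by the von Mangoldt function. This reformulation is of little help when the iterates involve the position of the prime, or the prime which follows it. We are led to the following question.

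\begin{question}\label{q:main}
Does the conclusion of Theorem \ref{thm:PET} hold for the pair $(n,p_n)$, for the family $(p_n,p_{n+1},\dots,p_{n+k})$, and for polynomial families built from these?
\end{question}

To our knowledge, even the cases $(n,p_n)$ and $(p_n,p_{n+1})$ have been open. Results are available for models of the first pair: the smooth model $(n,\lfloor n\log n\rfloor)$ is covered by \cite{Ts}, and Frantzikinakis, Lesigne and Wierdl \cite{FLW} treat $(n,a_n)$ for certain random sparse sequences $a_n$. The question is also easy when $T$ is mixing of all orders, which by the recent preprint \cite{OA} includes all mixing transformations. Weak mixing, however, gives no direct information about a set of times of density zero.

The other difficulty is that little is known about consecutive primes. Even the limiting distribution of $(p_n,p_{n+1})$ modulo $3$ is only conjectured (see \cite{LS}), and this is the convergence problem for a rotation on three points. Nevertheless, we have the following unconditional result.

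\begin{theorem}\label{thm:main}
Let $T$ be weakly mixing. Let $P_i\in\ZZ[x]$ and $Q_i\in\ZZ[y_0,\dots,y_k]$, $1\le i\le r$, be such that the polynomials $P_i(x)+Q_i(y_0,\dots,y_k)$ form an admissible family. Then for all $f_1,\dots,f_r\in L^\infty(\mu)$,
\[
\frac1N\sum_{n=1}^N\prod_{i=1}^r T^{P_i(n)+Q_i(p_n,\dots,p_{n+k})}f_i
\xrightarrow[N\to\infty]{L^2}\prod_{i=1}^r\int f_i\,d\mu .
\]
\end{theorem}

For example, the theorem applies to the families
\[
(n,\ p_n,\ n+p_n),\qquad (p_n,\ p_{n+1},\dots,\ p_{n+k}),\qquad (n^2,\ p_np_{n+1},\ p_{n+1}-p_n).
\]
It contains Theorem \ref{thm:PET} and the weakly mixing case of Theorem \ref{thm:WZ}. It does not cover mixed monomials such as $np_n$.

We deduce Theorem \ref{thm:main} from two further results, for which we need some terminology. We say that $T$ is \emph{weakly mixing along} the sequences $a_0,\dots,a_r$ if, for all $f_0,\dots,f_r\in L^\infty(\mu)$,
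\begin{equation}\label{eq:along}
\frac1N\sum_{n=1}^N\abs{\int\prod_{i=0}^rT^{a_i(n)}f_i\,d\mu-\prod_{i=0}^r\int f_i\,d\mu}\xrightarrow[N\to\infty]{}0 .
\end{equation}
A \emph{stationary group} is an additive group $\cG$ of sequences $\NN\to\ZZ$ which contains the constants and is closed under the shift $a(n)\mapsto a(n+1)$. We say that $T$ is \emph{weakly mixing along $\cG$} if it is weakly mixing along every separated family in $\cG$. Finally, we write $\Delta a(n)=a(n+1)-a(n)$ and
\[
\Sigma\cG=\{a\colon\NN\to\ZZ \mid \Delta a\in\cG\}.
\]
This is again a stationary group, and it contains $\cG$.

The first result has nothing to do with primes. It is an analogue of van der Corput's difference theorem for weak mixing of all orders.

\begin{theorem}\label{thm:difference}
Let $T$ be weakly mixing, and suppose that $T$ is weakly mixing along a stationary group $\cG$. Then $T$ is weakly mixing along $\Sigma\cG$. Moreover, for every admissible family in $\Sigma\cG$ the averages \eqref{eq:avg} converge in $L^2$ to the product of the integrals.
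\end{theorem}

The second result supplies the group to which we apply it.

\begin{theorem}\label{thm:primes}
Let $T$ be weakly mixing, and let $Q_0,\dots,Q_r\in\ZZ[y_0,\dots,y_k]$ be a separated family. Then $T$ is weakly mixing along the sequences $Q_i(p_n,\dots,p_{n+k})$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:main} assuming Theorems \ref{thm:difference} and \ref{thm:primes}]
Let $\cP$ be the stationary group of all sequences $Q(p_n,\dots,p_{n+k})$, with $k$ and $Q$ arbitrary. A separated family in $\cP$ comes from a separated family of polynomials, so $T$ is weakly mixing along $\cP$. If $s\ge1$ bounds the degrees of the $P_i$, then the iterates in Theorem \ref{thm:main} lie in $\Sigma^s\cP$. The result follows from $s$ applications of Theorem \ref{thm:difference}, once we know that the iterates are admissible as a family of sequences.

Suppose, then, that $P+Q$ is a non-constant polynomial and that the sequence $a(n)=P(n)+Q(p_n,\dots,p_{n+k})$ is constant. Clearly $Q$ is non-constant. Let $y_j$ be the last variable occurring in it, and take a positive integer $s>\deg P$. Then $0=\Delta^sa(n)=Q'(p_n,\dots,p_{n+k+s})$ for all $n$, where
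\[
Q'=\sum_{i=0}^s(-1)^{s-i}\binom si Q(y_i,\dots,y_{i+k}).
\]
Exactly one summand involves $y_{j+s}$, so $Q'$ is non-constant. Apply Theorem \ref{thm:primes} to the pair $(0,Q')$, a Bernoulli shift, and $f_0=f_1$ the indicator of a set of measure $1/2$. This gives $1/2=1/4$, a contradiction.
\end{proof}

\begin{remark}
The groups $\Sigma^s\cP$ also contain iterated partial sums, so the conclusion holds, for instance, for $(n,\ p_n,\ p_1+\dots+p_n)$. The only arithmetic inputs are an upper bound sieve and the estimate $p_n\ll n\log n$. Hence Theorem \ref{thm:main} remains true if $(p_n)$ enumerates any set of primes of positive lower relative density.
\end{remark}

For the pair $(n,p_n)$ we can dispense with weak mixing, and show that what remains of the convergence problem is purely arithmetic. We write $e(t)=e^{2\pi it}$.

\begin{theorem}\label{thm:pair}
Let $T_1,T_2$ be commuting invertible transformations preserving $\mu$, and let $\Pi_i$ be the orthogonal projection onto the closed span of the eigenfunctions of $T_i$. Then for all $f,g\in L^\infty(\mu)$,
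\[
\frac1N\sum_{n=1}^N T_1^nf\cdot T_2^{p_n}g-\frac1N\sum_{n=1}^N T_1^n\Pi_1f\cdot T_2^{p_n}\Pi_2g\xrightarrow[N\to\infty]{L^2}0 .
\]
Consequently, the first average converges in $L^2$ for all $T_1,T_2,f,g$ if and only if
\[
\sigma_N(\alpha,\beta)=\frac1N\sum_{n=1}^Ne(n\alpha+p_n\beta)
\]
converges for all $\alpha,\beta\in\RR$.
\end{theorem}

We cannot prove that $\sigma_N(\alpha,\beta)$ always converges, but we show that this follows from a standard form of the Hardy--Littlewood conjecture.

Section \ref{sec:basics} fixes notation and lists the known results we need. In Section \ref{sec:sampling} we prove our main tool, an inequality which differences all the iterates of a multiple correlation at once. We use it to prove Theorem \ref{thm:difference} in Section \ref{sec:difference} and Theorem \ref{thm:primes} in Section \ref{sec:primes}. Theorem \ref{thm:pair} is proved in Section \ref{sec:pair}, and the conditional result in Section \ref{sec:end}.

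Several ideas are borrowed. The random sampling in Section \ref{sec:sampling} is adapted from the lower bound of Katz and Trevisan \cite{KT} for locally decodable codes, and is carried out in the manner of Maurey's empirical method. Such codes were linked to multiple correlations by Bri\"et, Dvir and Gopi \cite{BDG}. Upper bound sieves and second moments of the singular series were used to estimate ergodic averages in \cite{Fr}. The double use of van der Corput's lemma in Section \ref{sec:pair} follows the strategy of \cite{FLW}.

\section{Definitions and basic facts}\label{sec:basics}

We write $\NN=\{1,2,\dots\}$ and $[N]=\{1,\dots,N\}$. The average over a finite set $B$ is denoted by $\EE_{t\in B}$, and $\EE_{n\le N}$ stands for $\EE_{n\in[N]}$. The notations $U\ll V$ and $U=O(V)$ have their usual meaning, with subscripts indicating dependence of the constant.

A \emph{system} $(X,\mu,T)$ is a standard probability space with an invertible measure preserving transformation, and $Tf=f\circ T$. It is \emph{weakly mixing} if $T\times T$ is ergodic, in which case $T\times T$ is weakly mixing too. A function is \emph{$1$-bounded} if it is measurable and takes values in $[-1,1]$. By multilinearity, when proving \eqref{eq:along} or convergence of \eqref{eq:avg} to the product of the integrals, we may assume that all the functions are $1$-bounded and that one of them has integral zero.

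We need Theorem \ref{thm:PET} for polynomials in several variables. It follows from Leibman's theorem on characteristic factors \cite{Le}, because the Host--Kra factors of a weakly mixing system are trivial. The deduction is recorded by Konieczny in \cite[Section 5]{Ko}.

\begin{theorem}[Leibman]\label{thm:Leibman}
Let $T$ be weakly mixing, let $R_1,\dots,R_r\in\ZZ[t_1,\dots,t_m]$ be admissible, and let $(B_M)$ be a F{\o}lner sequence in $\ZZ^m$. Then for $f_i\in L^\infty(\mu)$,
\[
\EE_{t\in B_M}\prod_{i=1}^rT^{R_i(t)}f_i\xrightarrow[M\to\infty]{L^2}\prod_{i=1}^r\int f_i\,d\mu .
\]
\end{theorem}

Suppose that $R_0,\dots,R_r$ is separated, the $f_i$ are $1$-bounded, and $\int f_0\,d\mu=0$. Applying the theorem to $T\times T$, the polynomials $R_i-R_0$ and the functions $f_i\otimes f_i$, and then using Cauchy--Schwarz, we obtain
\begin{equation}\label{eq:Leibman}
\EE_{t\in B_M}\abs{\int\prod_{i=0}^rT^{R_i(t)}f_i\,d\mu}\xrightarrow[M\to\infty]{}0 .
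\end{equation}

We use van der Corput's lemma in the following form. If $(u_n)$ is a bounded sequence in a Hilbert space, then for every $H\in\NN$,
\begin{equation}\label{eq:vdC}
\limsup_{N\to\infty}\Big\|\EE_{n\le N}u_n\Big\|^2\le\limsup_{N\to\infty}\EE_{h,h'\le H}\ \EE_{n\le N}\langle u_{n+h},u_{n+h'}\rangle .
\end{equation}
In particular, $\EE_{n\le N}u_n\to0$ if $\EE_{n\le N}\langle u_{n+h},u_n\rangle\to0$ for every $h\ge1$.

We turn to the arithmetic input. A \emph{box} is a set $\ZZ^m\cap\prod_{i=1}^m[-L_i,L_i]$ with \emph{sides} $L_i\in\NN$. Boxes all of whose sides tend to infinity form a F{\o}lner sequence. Let $\Psi$ be a finite non-empty set of linear forms $\ZZ^m\to\ZZ$, possibly containing $0$, and let $M\ge2$ be an integer. For $x\in\ZZ$ and $t\in\ZZ^m$ put
\[
w_{\Psi,M}(x,t)=
\begin{cases}
(\log M)^{|\Psi|}&\text{if the numbers $x+\psi(t)$, $\psi\in\Psi$, are distinct primes},\\
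0&\text{otherwise},
\end{cases}
\]
and let $W_{\Psi,M}(t)=\EE_{x\le M}w_{\Psi,M}(x,t)$.

\begin{lemma}\label{lem:sieve}
For every $M\ge2$ and every box $B\subset\ZZ^m$ we have $\EE_{t\in B}W_{\Psi,M}(t)^2\ll_\Psi1$.
\end{lemma}

Estimates of this kind are standard; compare \cite[Section 3]{Fr}. Since our boxes will have sides of very different sizes, we give the proof in the appendix.

\section{A sampling inequality}\label{sec:sampling}

The usual proof of Theorem \ref{thm:PET} removes the functions one at a time by the Cauchy--Schwarz inequality. In our setting, differencing produces functions such as $g\cdot T^{p_{n+h}-p_n}g$, which depend on $n$ and cannot be removed in this way. The following lemma removes all functions but one in a single step.

\begin{lemma}\label{lem:sampling}
For every $r\in\NN$ and $0<\delta<1$ there is an integer $K\ge2$ with the following property. Let $\Gamma$ be an abelian group, and let $\gamma_{ij}\in\Gamma$, $i\in[r]$, $j\in[K]$, be such that $\gamma_{i1},\dots,\gamma_{iK}$ are distinct for each $i$. Then there is a finite set $F\subset\Gamma$ such that
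\begin{equation}\label{eq:sampling}
\EE_{j\le K}\abs{\int f\prod_{i=1}^rT^{\phi(\gamma_{ij})}g_i\,d\mu}
\le\delta+\sum_{\emptyset\ne S\subset F}\abs{\int\prod_{\gamma\in S}T^{\phi(\gamma)}f\,d\mu}
\end{equation}
for every system, every homomorphism $\phi\colon\Gamma\to\ZZ$, and all $1$-bounded $f,g_1,\dots,g_r$.
\end{lemma}

It is essential that $F$ depends neither on $\phi$ nor on the functions. The idea of the proof is that if the left side is large, then the translates of $f$ can be predicted from a sparse sample of the translates of the $g_i$. Such a sample carries too little information for this, unless the translates of $f$ are correlated.

\begin{proof}
Choose $0<\rho<1$, and then $K$, so that
\begin{equation}\label{eq:parameters}
2r\rho\,\big(3\log(1/\rho)+2\big)\le\delta^2/8,\qquad K\ge36\rho^{-r}\delta^{-2}.
\end{equation}
The $\gamma_{ij}$ generate a finitely generated abelian group. Taking a F{\o}lner set in it, we find a finite non-empty $F$ such that $F'=\bigcup_{i,j}(F+\gamma_{ij})$ satisfies $|F'|\le2|F|$. Since $|F'|\ge K$, we have $|F|\ge2/\delta$. Put $V=[r]\times F'$.

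Now fix the system, $\phi$ and the functions. Let $\epsilon_j\in\{\pm1\}$ be the sign of the $j$-th integral on the left of \eqref{eq:sampling}, and define $D\colon\RR^V\to\RR^F$ by
\[
D(y)_\gamma=\EE_{j\le K}\epsilon_j\prod_{i=1}^ry(i,\gamma+\gamma_{ij}).
\]
Write $\xi_\gamma=T^{\phi(\gamma)}f$, and for $\omega\in X$ define $y_\omega\in[-1,1]^V$ by $y_\omega(i,\gamma')=g_i(T^{\phi(\gamma')}\omega)$. By invariance of $\mu$, the left side of \eqref{eq:sampling} equals
\begin{equation}\label{eq:rewrite}
\int\EE_{\gamma\in F}\xi_\gamma(\omega)D(y_\omega)_\gamma\,d\mu(\omega).
\end{equation}

\emph{Step 1: a small net.} We claim that there is a set $\cZ\subset[-1,1]^F$ with $\log|\cZ|\le\delta^2|F|/8$ such that for every $y\in[-1,1]^V$ some $z\in\cZ$ satisfies
\begin{equation}\label{eq:net}
\EE_{\gamma\in F}\abs{D(y)_\gamma-z_\gamma}\le\delta/2 .
\end{equation}

Given $y$, let $\tilde y\in\RR^V$ be a random vector with independent coordinates, where $\tilde y(v)$ equals $\operatorname{sgn}(y(v))/\rho$ with probability $\rho|y(v)|$, and equals $0$ otherwise. Then $\tilde y(v)$ has mean $y(v)$ and second moment at most $1/\rho$. For fixed $\gamma$, the $rK$ indices $(i,\gamma+\gamma_{ij})$ are distinct. Hence $D(\tilde y)_\gamma$ is an average of $K$ independent variables, and it has mean $D(y)_\gamma$ and variance at most $\rho^{-r}/K\le(\delta/6)^2$.

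It follows that the expected value of $\EE_{\gamma\in F}|D(y)_\gamma-D(\tilde y)_\gamma|$ is at most $\delta/6$. The expected size of the support of $\tilde y$ is at most $\rho|V|$. By Markov's inequality, with probability at least $1/3$ the first quantity is at most $\delta/2$ and the second is at most $3\rho|V|$.

Let $\mathcal Y$ be the set of vectors in $\{0,\pm1/\rho\}^V$ with support of size at most $3\rho|V|$. The sum of $\rho^{|\operatorname{supp}y'|}$ over all $y'\in\{0,\pm1/\rho\}^V$ is $(1+2\rho)^{|V|}$. Since $|V|\le2r|F|$, \eqref{eq:parameters} gives
\[
|\mathcal Y|\le\rho^{-3\rho|V|}(1+2\rho)^{|V|}\le\exp(\delta^2|F|/8).
\]
Let $\cZ$ consist of the vectors $D(y')$, $y'\in\mathcal Y$, with each coordinate replaced by the nearest point of $[-1,1]$. As $D(y)\in[-1,1]^F$, this truncation does not increase the distance to $D(y)$. The claim follows.

\emph{Step 2: an exponential moment.} Let $\eta$ denote the sum over $S$ in \eqref{eq:sampling}, and put $\lambda=\delta/2$. We argue as in Azuma's inequality for multiplicative systems \cite{Az}. By convexity, $e^{\lambda s}\le(1+s\tanh\lambda)\cosh\lambda$ for $|s|\le1$. So for $z\in[-1,1]^F$,
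\begin{align*}
\int\exp\Big(\lambda\sum_{\gamma\in F}z_\gamma\xi_\gamma\Big)d\mu
&\le(\cosh\lambda)^{|F|}\int\prod_{\gamma\in F}(1+z_\gamma\xi_\gamma\tanh\lambda)\,d\mu\\
&\le e^{\lambda^2|F|/2}(1+\eta),
\end{align*}
where the last step follows by expanding the product. By Jensen's inequality,
\begin{align*}
\int\max_{z\in\cZ}\EE_{\gamma\in F}z_\gamma\xi_\gamma\,d\mu
&\le\frac1{\lambda|F|}\log\sum_{z\in\cZ}\int\exp\Big(\lambda\sum_{\gamma\in F}z_\gamma\xi_\gamma\Big)d\mu\\
&\le\frac{\log|\cZ|}{\lambda|F|}+\frac\lambda2+\frac{\eta}{\lambda|F|}\le\frac\delta2+\eta .
\end{align*}
Together with \eqref{eq:net}, this bounds \eqref{eq:rewrite} by $\delta+\eta$.
\end{proof}

\section{The difference theorem}\label{sec:difference}

In this section $T$ and $\cG$ are as in Theorem \ref{thm:difference}. We may assume that $L^2(\mu)$ contains a non-constant function. We will prove an estimate which is uniform in all of the functions except one.

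\begin{proposition}\label{prop:uniform}
Let $a_1,\dots,a_r\in\Sigma\cG$ be non-constant, and let $f$ be $1$-bounded with $\int f\,d\mu=0$. Then
\begin{equation}\label{eq:uniform}
\sup_{g_1,\dots,g_r}\ \EE_{n\le N}\abs{\int f\prod_{i=1}^rT^{a_i(n)}g_i\,d\mu}\xrightarrow[N\to\infty]{}0,
\end{equation}
where the supremum is over $1$-bounded functions.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:difference} assuming Proposition \ref{prop:uniform}]
To prove \eqref{eq:along} for a separated family in $\Sigma\cG$, we may assume that the $f_i$ are $1$-bounded and $\int f_0\,d\mu=0$. The case $r=0$ is trivial, and otherwise we apply the proposition to the sequences $a_i-a_0$.

Next, let $a_1,\dots,a_r$ be admissible, and let $A_N$ denote the average \eqref{eq:avg}. We may assume that the $f_i$ are $1$-bounded and $\int f_1\,d\mu=0$. Then $A_N$ is $1$-bounded, and
\[
\norm{A_N}_2^2=\EE_{n\le N}\int f_1\cdot T^{-a_1(n)}A_N\cdot\prod_{i=2}^rT^{a_i(n)-a_1(n)}f_i\,d\mu .
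\]
This tends to $0$ by \eqref{eq:uniform}.
\end{proof}

To prove the proposition, we need to know which sequences can become constant after differencing.

\begin{observation}\label{obs:affine}
Let $a\in\Sigma\cG$. If $n\mapsto a(n+h)-a(n+h')$ is constant for some distinct $h,h'\in\NN$, then $a$ is affine, that is, $a(n)=cn+d$ with $c,d\in\ZZ$.
\end{observation}

\begin{proof}
The sequence $b=\Delta a\in\cG$ is eventually periodic, so it takes some value $c$ on a set of positive density. Let $g\ne0$ be $1$-bounded with integral zero. For $n$ in that set we have $\int T^cg\cdot T^{b(n)}g\,d\mu=\norm g_2^2$. Thus $T$ is not weakly mixing along $(0,b)$, and so $b$ is constant.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:uniform}]
Fix $0<\delta<1$ and take $K$ from Lemma \ref{lem:sampling}. Let $\Lambda$ be the quotient of $\Sigma\cG$ by the constants, and let $\Gamma=\Lambda^K$. Let $\gamma_{ij}\in\Gamma$ have the class of $a_i$ in coordinate $j$ and zero elsewhere. Since $a_i$ is non-constant, $\gamma_{i1},\dots,\gamma_{iK}$ are distinct. Let $F$ be the set given by the lemma.

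For $n\in\NN$ and $h\in\NN^K$, define a homomorphism $\phi_{n,h}\colon\Gamma\to\ZZ$ by
\[
\phi_{n,h}(b_1,\dots,b_K)=\sum_{j=1}^K\big(b_j(n+h_j)-b_j(n)\big).
\]
For fixed $h$ and $\gamma=(b_j)$, the sequence $n\mapsto\phi_{n,h}(\gamma)$ is a sum of shifts of the $\Delta b_j$, so it lies in $\cG$. For non-empty $S\subset F$ put
\[
c_S(n,h)=\int\prod_{\gamma\in S}T^{\phi_{n,h}(\gamma)}f\,d\mu .
\]
Let $c(n)$ denote the integral in \eqref{eq:uniform}. Lemma \ref{lem:sampling}, applied to $\phi_{n,h}$ and the functions $T^{a_i(n)}g_i$, gives
\[
\EE_{j\le K}|c(n+h_j)|\le\delta+\sum_S|c_S(n,h)| .
\]
The right side does not involve the $g_i$. After averaging over $n\le N$, the left side differs from $\EE_{n\le N}|c(n)|$ by at most $\max_jh_j/N$. Hence, for every $h$, the upper limit of the expression in \eqref{eq:uniform} is at most
\[
\delta+\sum_S\limsup_{N\to\infty}\EE_{n\le N}|c_S(n,h)| .
\]
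As $\delta$ is arbitrary, it suffices to show that for each $S$,
\begin{equation}\label{eq:goal}
\EE_{h\in[H]^K}\ \limsup_{N\to\infty}\ \EE_{n\le N}|c_S(n,h)|\xrightarrow[H\to\infty]{}0 .
\end{equation}

Let $\Gamma_0\subset\Gamma$ be the subgroup of tuples all of whose coordinates are affine. If $\gamma\in\Gamma_0$, then $\phi_{n,h}(\gamma)=\ell_\gamma(h)$ is a linear form in $h$, independent of $n$, and distinct $\gamma$ give distinct forms. If $\gamma\notin\Gamma_0$, then $n\mapsto\phi_{n,h}(\gamma)$ is constant for at most $H^{K-1}$ values of $h\in[H]^K$. Indeed, suppose that the $j$-th coordinate of $\gamma$ is not affine, and fix the other coordinates of $h$. By Observation \ref{obs:affine}, at most one value of $h_j$ gives a constant sequence.

Split $S$ into its non-empty intersections $S_0,\dots,S_q$ with the cosets of $\Gamma_0$, and choose $\gamma_s\in S_s$. Then
\[
c_S(n,h)=\int\prod_{s=0}^qT^{\phi_{n,h}(\gamma_s)}f_{s,h}\,d\mu,
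\qquad\text{where }f_{s,h}=\prod_{\gamma\in S_s}T^{\ell_{\gamma-\gamma_s}(h)}f .
\]
For all but $O_S(H^{K-1})$ values of $h\in[H]^K$, the sequences $n\mapsto\phi_{n,h}(\gamma_s)$ form a separated family in $\cG$. For each such $h$, the hypothesis on $\cG$ gives
\[
\lim_{N\to\infty}\EE_{n\le N}|c_S(n,h)|=\prod_{s=0}^q\abs{\int f_{s,h}\,d\mu}\le\abs{\int f_{0,h}\,d\mu}.
\]
The linear forms defining $f_{0,h}$ are distinct, and $\int f\,d\mu=0$. By \eqref{eq:Leibman}, the average of the right side over $h\in[H]^K$ tends to $0$. This proves \eqref{eq:goal}.
\end{proof}

\section{Averages over consecutive primes}\label{sec:primes}

We now prove Theorem \ref{thm:primes}. The terms in \eqref{eq:along} are non-negative, so at the cost of a constant factor we may forget that the primes are consecutive. Fix $k\ge1$, and write
\[
t(n)=(p_{n+1}-p_n,\dots,p_{n+k}-p_n),\qquad\Psi_k=\{0,t_1,\dots,t_k\}.
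\]

\begin{lemma}\label{lem:gaps}
Let $A\ge1$ and $M=p_{N+k}$, and let $B\subset\ZZ^k$ be the box with all sides equal to $\lceil A\log M\rceil$. For every $\Phi\colon\ZZ\times\ZZ^k\to[0,1]$,
\[
\EE_{n\le N}\Phi(p_n,t(n))\ll_k\frac1A+A^k\EE_{t\in B}\ \EE_{x\le M}w_{\Psi_k,M}(x,t)\Phi(x,t).
\]
\end{lemma}

\begin{proof}
Chebyshev's estimate gives $M\ll_kN\log M$. Since $\sum_{n\le N}(p_{n+k}-p_n)\le kM$, the proportion of $n\le N$ with $t(n)\notin B$ is $O_k(1/A)$. The remaining $n$ give distinct points $(p_n,t(n))\in[M]\times B$, at which the weight equals $(\log M)^{k+1}$. It remains to note that
\[
\frac{M|B|}{N(\log M)^{k+1}}\ll_kA^k.\qedhere
\]
\end{proof}

To estimate the weighted average by induction, we allow an arbitrary set of linear forms and arbitrary boxes.

\begin{proposition}\label{prop:weighted}
Let $T$ be weakly mixing and $m\ge1$. Let $\Psi$ be a finite non-empty set of linear forms on $\ZZ^m$, and let $B_M\subset\ZZ^m$ be boxes all of whose sides tend to infinity with $M$. Let $R_0,\dots,R_r\in\ZZ[x,t_1,\dots,t_m]$ be separated, and let $f_0,\dots,f_r$ be $1$-bounded with $\int f_0\,d\mu=0$. Then
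\[
\EE_{t\in B_M}\ \EE_{x\le M}w_{\Psi,M}(x,t)\abs{\int\prod_{i=0}^rT^{R_i(x,t)}f_i\,d\mu}\xrightarrow[M\to\infty]{}0 .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:primes} assuming Proposition \ref{prop:weighted}]
We may assume that $k\ge1$, that the $f_i$ are $1$-bounded, and that $\int f_0\,d\mu=0$. The polynomials $R_i(x,t)=Q_i(x,x+t_1,\dots,x+t_k)$ are separated, because the change of variables is invertible. Put $\Phi(x,t)=|\int\prod_iT^{R_i(x,t)}f_i\,d\mu|$. For each fixed $A$, Lemma \ref{lem:gaps} and Proposition \ref{prop:weighted} give
\[
\limsup_{N\to\infty}\EE_{n\le N}\Phi(p_n,t(n))\ll_k1/A .
\]
Now let $A\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:weighted}]
Write $w=w_{\Psi,M}$ and $W=W_{\Psi,M}$, let $c(x,t)$ denote the integral in the statement, and put
\[
J(t)=\EE_{x\le M}w(x,t)|c(x,t)|\le W(t).
\]
We prove that $\EE_{t\in B_M}J(t)\to0$ by induction on an upper bound $d$ for the degrees of the $R_i$ in $x$, with all the other data arbitrary. Subtracting $R_0$ from each polynomial, we may assume that $R_0=0$.

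If no $R_i$ involves $x$, then $J(t)=W(t)|c(0,t)|$. The claim then follows from Cauchy--Schwarz, Lemma \ref{lem:sieve} and \eqref{eq:Leibman}. This covers the case $d=0$.

Otherwise, let $I_1\ne\emptyset$ be the set of $i$ for which $R_i$ involves $x$, and let $I_0\ni0$ be its complement. Fix $0<\delta<1$, and take $K$ from Lemma \ref{lem:sampling} for $|I_1|$ functions. Introduce new variables $u=(u_2,\dots,u_K)$, put $u_1=0$, and let $\Gamma\subset\ZZ[x,t,u]$ be the additive group generated by the polynomials
\[
\gamma_{ij}=R_i(x+u_j,t)-R_i(x,t),\qquad i\in I_1,\ j\in[K].
\]
For each $i$ these are distinct, since $\gamma_{i1}=0$, while for $j\ge2$ the polynomial $\gamma_{ij}$ involves $u_j$ and no other new variable. Let $F$ be the set given by the lemma.

For integer values of $x,t,u$, we apply the lemma with $\phi$ the evaluation map, $f=\prod_{i\in I_0}T^{R_i(t)}f_i$ and $g_i=T^{R_i(x,t)}f_i$. This yields
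\begin{equation}\label{eq:step}
\EE_{j\le K}|c(x+u_j,t)|\le\delta+\sum_{\emptyset\ne S\subset F}|c_S(x,t,u)|,
\end{equation}
where
\[
c_S(x,t,u)=\int\prod_{\gamma\in S}\prod_{i\in I_0}T^{\gamma(x,t,u)+R_i(t)}f_i\,d\mu .
\]

We check that the inductive hypothesis applies to $c_S$. Every element of $\Gamma$ has degree at most $d-1$ in $x$, and vanishes at $u=0$. Suppose that $(\gamma+R_i)-(\gamma'+R_{i'})$ is constant, with $\gamma,\gamma'\in S$ and $i,i'\in I_0$. Setting $u=0$, we see that $R_i-R_{i'}$ equals the same constant. Hence $i=i'$, the constant is $0$, and $\gamma=\gamma'$. So the exponents in $c_S$ form a separated family. Also, $f_0$ occurs among the functions. Put
\[
\Psi'=\{\psi(t)+u_j\mid\psi\in\Psi,\ j\in[K]\},\qquad B'_M=B_M\times\{-M,\dots,M\}^{K-1},
\]
and note that $|\Psi'|=K|\Psi|$. By induction,
\begin{equation}\label{eq:induction}
\EE_{(t,u)\in B'_M}\ \EE_{x\le M}w_{\Psi',M}(x,t,u)|c_S(x,t,u)|\xrightarrow[M\to\infty]{}0 .
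\end{equation}

Given $x_1,\dots,x_K\in[M]$, take $x=x_1$ and $u_j=x_j-x_1$ in \eqref{eq:step}. Multiplying by $\prod_jw(x_j,t)$ and averaging over the $x_j$, we obtain
\[
W(t)^{K-1}J(t)\le\delta W(t)^K+\sum_SJ_S(t),
\]
where
\[
J_S(t)=\EE_{x_1,\dots,x_K\le M}\ |c_S(x_1,t,u)|\prod_{j=1}^Kw(x_j,t).
\]
Treating the cases $W(t)\le\delta$ and $W(t)>\delta$ separately, we find that
\begin{equation}\label{eq:J}
J(t)\le\delta+\delta W(t)+\delta^{1-K}\sum_SJ_S(t).
\end{equation}

We have $\prod_jw(x_j,t)=w_{\Psi',M}(x_1,t,u)$, unless $x_j+\psi(t)=x_{j'}+\psi'(t)$ for some $j\ne j'$ and $\psi,\psi'\in\Psi$. For each $t$, the exceptional tuples form a proportion $O_{K,\Psi}(1/M)$ of $[M]^K$. They therefore contribute $O_{K,\Psi}((\log M)^{K|\Psi|}/M)$ to $J_S(t)$. The contribution of the other tuples to $\EE_{t\in B_M}J_S(t)$ is at most $3^{K-1}$ times the average in \eqref{eq:induction}. Hence $\EE_{t\in B_M}J_S(t)\to0$ for each $S$.

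By \eqref{eq:J} and Lemma \ref{lem:sieve}, we conclude that $\limsup_M\EE_{t\in B_M}J(t)\ll_\Psi\delta$. Since $\delta$ was arbitrary, the induction is complete.
\end{proof}

\section{Two commuting transformations}\label{sec:pair}

For the pair $(n,p_n)$, two applications of van der Corput's lemma are enough to eliminate the index $n$, and no ergodicity assumption is needed. Recall that bounded eigenfunctions of $T_i$ are dense in each eigenspace and span an algebra closed under conjugation. Thus $\Pi_i$ is a conditional expectation, and it preserves bounded real functions. Recall also Wiener's lemma: if $\Pi_ig=0$, then $\EE_{n\le N}|\langle T_i^ng,g\rangle|\to0$.

\begin{proof}[Proof of Theorem \ref{thm:pair}]
Put $u_n=T_1^nf\cdot T_2^{p_n}g$. We first show that $\EE_{n\le N}u_n\to0$ if $\Pi_2g=0$. We may assume that $f$ and $g$ are $1$-bounded. For $h\ge1$,
\[
\langle u_{n+h},u_n\rangle=\langle v_n,\,f\cdot T_1^hf\rangle,\qquad\text{where }v_n=T_1^{-n}\big(T_2^{p_n}g\cdot T_2^{p_{n+h}}g\big).
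\]
By \eqref{eq:vdC}, it suffices to show that $\EE_{n\le N}v_n\to0$ for each fixed $h$. By \eqref{eq:vdC} again, it suffices to show that $\EE_{n\le N}|\langle v_{n+j},v_n\rangle|\to0$ for each $j\ge1$.

Put $k=j+h$. Since the transformations commute, $|\langle v_{n+j},v_n\rangle|=\Phi(t(n))$, where
\[
\Phi(t)=\abs{\int T_2^{t_k}g\cdot T_2^{t_j}g\cdot T_1^j\big(g\cdot T_2^{t_h}g\big)\,d\mu},\qquad t\in\ZZ^k .
\]
The variable $t_k$ occurs only in the first factor. For every $1$-bounded function $G$, Cauchy--Schwarz gives
\[
\Big(\EE_{|b|\le L}|\langle T_2^bg,G\rangle|\Big)^2\le\EE_{|b|,|b'|\le L}|\langle T_2^{b-b'}g,g\rangle|,
\]
and the right side tends to $0$ as $L\to\infty$. Averaging over $t_k$ first, we see that the mean of $\Phi$ over a box tends to $0$ as the sides tend to infinity. Lemma \ref{lem:gaps}, Cauchy--Schwarz and Lemma \ref{lem:sieve} now give $\limsup_N\EE_{n\le N}\Phi(t(n))\ll_k1/A$ for every $A\ge1$, as required.

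We may therefore replace $g$ by $\Pi_2g$. The $L^2$ norm of $\EE_{n\le N}u_n$ is at most $\norm f_\infty\norm g_2$. By approximation and linearity, it remains to consider a bounded $g$ with $T_2g=e(\beta)g$. In this case,
\[
\Big\|\EE_{n\le N}u_n\Big\|_2^2\le\norm g_\infty^2\EE_{n,n'\le N}|\langle T_1^{n-n'}f,f\rangle|,
\]
which tends to $0$ if $\Pi_1f=0$. This proves the first assertion.

If also $T_1f=e(\alpha)f$, then $\EE_{n\le N}u_n=\sigma_N(\alpha,\beta)fg$. Approximating first $\Pi_2g$ and then $\Pi_1f$ by finite sums of bounded eigenfunctions, we see that convergence of all the $\sigma_N(\alpha,\beta)$ implies convergence of the averages. The converse follows by taking rotations of the two-dimensional torus.
\end{proof}

\section{Concluding remarks}\label{sec:end}

We finish with the conditional result mentioned in the introduction. For $b=(b_1,\dots,b_k)$ with $0<b_1<\dots<b_k$, let $\nu_b(p)$ be the number of residue classes modulo $p$ occupied by $0,b_1,\dots,b_k$, and let
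\[
\fS(b)=\prod_p\Big(1-\frac{\nu_b(p)}p\Big)\Big(1-\frac1p\Big)^{-k-1}.
\]
We assume the Hardy--Littlewood conjecture in essentially the form used by Gallagher \cite{Ga}: for fixed $k$ and $A$, uniformly for $b_k\le A\log M$,
\begin{equation}\label{eq:HL}
\#\{x\le M\mid x,x+b_1,\dots,x+b_k\text{ are prime}\}=\big(\fS(b)+o(1)\big)\frac M{(\log M)^{k+1}} .
\end{equation}

\begin{proposition}\label{prop:HL}
Assume \eqref{eq:HL}. Then $\sigma_N(\alpha,\beta)\to0$ whenever $\alpha\notin\ZZ$. Consequently, in the setting of Theorem \ref{thm:pair},
\[
\EE_{n\le N}T_1^nf\cdot T_2^{p_n}g\xrightarrow[N\to\infty]{L^2}\Big(\lim_{N\to\infty}\EE_{n\le N}T_1^nf\Big)\Big(\lim_{N\to\infty}\EE_{n\le N}T_2^{p_n}g\Big).
\]
\end{proposition}

\begin{proof}
Let $\kappa(\beta)=\varphi(q)^{-2}$ if $\beta$ is rational with squarefree reduced denominator $q$, and $\kappa(\beta)=0$ otherwise. Here $\varphi$ is Euler's function. We claim that for every $h\ge1$,
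\begin{equation}\label{eq:autocorrelation}
\EE_{n\le N}e\big(\beta(p_{n+h}-p_n)\big)\xrightarrow[N\to\infty]{}\kappa(\beta).
\end{equation}
Given this, \eqref{eq:vdC} yields $\limsup_N|\sigma_N(\alpha,\beta)|^2\le|\EE_{h\le H}e(h\alpha)|^2+1/H$, and the first assertion follows. For the second, the limit along primes exists by Theorem \ref{thm:WZ}. We subtract from $f$ its $T_1$-invariant part and use the reduction to eigenfunctions in Section \ref{sec:pair}.

We prove \eqref{eq:autocorrelation} by Gallagher's method. The first step is to show that
\begin{equation}\label{eq:twisted}
L^{-k}\sum_{0<b_1<\dots<b_k\le L}\fS(b)e(\beta b_k)\xrightarrow[L\to\infty]{}\frac{\kappa(\beta)}{k!}.
\end{equation}
For $\beta=0$ this is the theorem that the singular series has mean value $1$ \cite{Ga}. (The version with the first entry fixed at $0$ follows from the usual one by translation invariance and monotonicity of the sum in $L$.)

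Let $\fS_y$ be the part of the product over $p\le y$, let $P=\prod_{p\le y}p$, and let $\Lambda_P$ be $P/\varphi(P)$ times the indicator of the integers coprime to $P$. Then
\[
\fS_y(b)=\EE_{x\le P}\Lambda_P(x)\prod_{i=1}^k\Lambda_P(x+b_i).
\]
The function $\Lambda_P$ has mean $1$, and its Fourier coefficient at a reduced fraction with denominator $q\mid P$ has modulus $1/\varphi(q)$. Hence \eqref{eq:twisted} holds with $\fS_y$ in place of $\fS$ for every sufficiently large $y$. Next, for large $p$ the factor at $p$ is at least $1-O_k(p^{-2})$, so $\fS\ge(1-O_k(1/y))\fS_y$. Since $\fS$ and $\fS_y$ both have mean value $1$, the upper mean value of $|\fS-\fS_y|$ is $O_k(1/y)$. Letting $y\to\infty$ proves \eqref{eq:twisted}.

Now fix $A\ge1$ and put $M=p_N$. Let $z_l(n)=e(\beta(p_{n+l}-p_n))$ if $p_{n+l}-p_n\le A\log M$, and $z_l(n)=0$ otherwise. There are $\binom{l-1}{k-1}$ ways to choose $k-1$ primes between $p_n$ and $p_{n+l}$. So \eqref{eq:HL}, \eqref{eq:twisted} and the prime number theorem give, for each $k\ge1$,
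\begin{equation}\label{eq:moments}
\EE_{n\le N}\sum_{l\ge1}\binom{l-1}{k-1}z_l(n)\xrightarrow[N\to\infty]{}\kappa(\beta)\frac{A^k}{k!}.
\end{equation}
For $J>h$, the Bonferroni inequalities state that
\[
\abs{1_{l=h}-\sum_{k=h}^{J-1}(-1)^{k-h}\binom{k-1}{h-1}\binom{l-1}{k-1}}\le\binom{J-1}{h-1}\binom{l-1}{J-1}.
\]
We use this approximation to $1_{l=h}$ in the sum $\EE_{n\le N}\sum_l1_{l=h}z_l(n)$. By \eqref{eq:moments} with $\beta=0$, the error is at most $\binom{J-1}{h-1}A^J/J!+o(1)$. Letting $N\to\infty$ and then $J\to\infty$, we obtain
\[
\lim_{N\to\infty}\EE_{n\le N}z_h(n)=\kappa(\beta)\sum_{k\ge h}(-1)^{k-h}\binom{k-1}{h-1}\frac{A^k}{k!}=\kappa(\beta)\int_0^A\frac{s^{h-1}e^{-s}}{(h-1)!}\,ds .
\]
As in Lemma \ref{lem:gaps}, the cutoff affects a proportion $O_h(1/A)$ of the $n\le N$. Letting $A\to\infty$ gives \eqref{eq:autocorrelation}.
\end{proof}

Finally, we return to the restriction on the polynomials in Theorem \ref{thm:main}. Differencing eventually removes a polynomial in $n$, but $\Delta(np_n)=n(p_{n+1}-p_n)+p_{n+1}$ still involves the index. We cannot answer the following question, even for the single sequence $np_n$.

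\begin{question}
Does Theorem \ref{thm:main} hold for every admissible family of polynomials in $\ZZ[x,y_0,\dots,y_k]$?
\end{question}

\appendix
\section{}

\begin{proof}[Proof of Lemma \ref{lem:sieve}]
Let $k=|\Psi|$, and let $b_1,\dots,b_k$ be distinct integers occupying $\nu(p)$ residue classes modulo $p$. The upper bound sieve \cite[Theorem 2.2]{HR} gives, uniformly in the $b_i$,
\[
\#\{x\in[M]\mid x+b_1,\dots,x+b_k\text{ are prime}\}\ll_kM\prod_{p\le\sqrt M}\Big(1-\frac{\nu(p)}p\Big)+\sqrt M .
\]
We have $1-\nu(p)/p\le(1-1/p)^{\nu(p)}$, and $\nu(p)=k$ unless $p$ divides some $b_i-b_j$ with $i\ne j$. Put $\theta(b)=\prod_{p\mid b}(1-1/p)^{-1}$ for $b\ne0$, and $\theta(0)=0$. By Mertens' theorem,
\[
W_{\Psi,M}(t)\ll_k\prod_{\psi\ne\psi'}\theta\big(\psi(t)-\psi'(t)\big)^k .
\]
By H\"older's inequality, it is enough to show that $\EE_{t\in B}\theta(\ell(t))^s\ll_{\ell,s}1$ for every non-zero integer linear form $\ell$ and every $s\ge1$.

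Let $L$ be the largest side of $B$ among the variables occurring in $\ell$. Then $|\ell(t)|\le C_\ell L$ on $B$, and $\ell$ takes each value on a proportion at most $1/L$ of $B$. For $b\ne0$ we have $\theta(b)^s\le\prod_{p\mid b}(1+C_s/p)$. Expanding this product and summing over $b$, we conclude that
\[
\EE_{t\in B}\theta(\ell(t))^s\le\frac2L\sum_{1\le b\le C_\ell L}\theta(b)^s\le2C_\ell\prod_p\Big(1+\frac{C_s}{p^2}\Big).\qedhere
\]
\end{proof}

\end{document}
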